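\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cp}{\ensuremath{\mathcal{CP}}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MH}{M_{H^\pm}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\Zmix}{\mathbf{Z}^{\mathrm{mix}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Gauge- and field-independent neutral Higgs masses and decays
in the complex NMSSM at any mass splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The masses and decay amplitudes of mixed Higgs bosons are usually obtained
either from a pole search, which depends on the gauge and on the field
counterterms, or from a strict loop expansion, which fails for nearly
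degenerate states. We give a prescription that has neither defect. At any
loop order $L$ it yields a momentum-independent mass matrix and couplings
that are exactly independent of the gauge parameters and of the field
renormalization. Away from thresholds, the remainder is of $(L+1)$-loop
order uniformly in the tree-level mass splittings. Besides the
self-energies, the prescription uses a few reference vertices. We find the
necessary and sufficient condition on these vertices. In particular, no rule
based on the self-energies alone can have both properties, which explains a
residual field dependence reported at two loops. In the \cp-violating NMSSM
with $\tan\beta\neq1$, three reference vertices suffice. We give them at one
loop, check the cancellation of the gauge parameter explicitly, and apply
the result to $h\to\tau^+\tau^-$.
\end{abstract}

\tableofcontents

\section{Introduction}

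The Higgs boson at $125$\,GeV may belong to an extended scalar sector. In
the Next-to-Minimal Supersymmetric Standard Model
(NMSSM)~\cite{Ellwanger:2009dp} with complex parameters, it is one of five
neutral states that all mix. Small mass gaps are common in this model. The
two heavy doublet states are naturally close to each other, and a singlet can
lie near any of the doublet states.

Domingo, Drechsel and Pa{\ss}ehr~\cite{DDP} renormalized this sector. They
obtained the masses from the complex poles of the propagator matrix, and the
transition matrix $\Zmix$ for external legs from the eigenvectors at these
poles. They also found that the orthogonal approximations $\mathbf U^0$ and
$\mathbf U^m$ to $\Zmix$ can shift the $\tau^+\tau^-$ widths, in the first
case by more than $10\%$. Further decay channels~\cite{DHPW,BDM} and two-loop
corrections~\cite{Dao:2019qaz,Dao:2021khm} have been computed since; see
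Ref.~\cite{Slavich} for a review.

A pole search with truncated self-energies generates incomplete higher
orders. Its output therefore depends on the field
renormalization~\cite{Bahl} and on the gauge, and the latter effect can be
significant in the NMSSM~\cite{DFKMP}. A strict expansion avoids both
dependences, but becomes unreliable for close tree-level masses, as seen for
example in Ref.~\cite{BMW}. The most advanced treatment known to us is that
of Domingo and Pa{\ss}ehr~\cite{DP20,DP21}. They use the strict expansion for
isolated states and an effective mass matrix for nearly degenerate ones. At
one loop in $R_\xi$ gauges, $\xi$-independent off-diagonal entries can be
defined~\cite{DP20}, also by means of the pinch technique~\cite{EY}. Three
problems remain. The boundary between the two regimes is arbitrary. In the
degenerate regime, the masses depend on antisymmetric field counterterms
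already at one loop. At two loops they depend on symmetric ones too, through
the remainder in Eq.~(17) of Ref.~\cite{DP21}, whose authors found no way to
absorb it.

In this paper we solve these three problems at every loop order.
\begin{itemize}
\item We define a mass matrix $H$ and couplings $a$ whose loop coefficients
are separately invariant under changes of gauge and under arbitrary
renormalizations of the neutral Higgs fields (Result~1).
\item We bound the truncation error of the masses and amplitudes, with
constants that do not depend on the tree-level splittings (Result~2).
\item The construction needs reference vertices that satisfy a simple
tree-level condition. If this condition fails, every invariant rule loses one
loop order of accuracy. From two loops on, this is so even if invariance is
required only for symmetric field counterterms (Result~3).
\item In the complex NMSSM the condition can be met at every parameter point
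(Result~4).
\end{itemize}

Several ingredients have precedents. Energy-independent effective
Hamiltonians built from divided differences are standard in many-body
theory~\cite{SOEK,Lindgren}, as is their order-by-order
rotation~\cite{BDL}. Fixing a mixing angle from physical amplitudes, in a way
that is smooth at degeneracy, was developed at one loop by Denner, Dittmaier
and Lang~\cite{DDL}. There the angle and the masses are input parameters,
whereas here the masses are predictions. The use of gauge-invariant operators
for Higgs states goes back to Ref.~\cite{FMS}; see Ref.~\cite{Maas} for two
doublets.

Section~\ref{sec:theory} contains the general construction and the proofs.
Section~\ref{sec:appl} applies it to the NMSSM and compares it with existing
prescriptions. We conclude in section~\ref{sec:concl}. All results are
analytical.

\section{\label{sec:theory}Higgs masses and mixing at arbitrary splitting}

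We first fix the notation and identify the transformations under which
predictions should be invariant. We then construct the invariant quantities,
bound their error, and show that the extra input they use is necessary. The
number $n$ of neutral Higgs fields is arbitrary in this section.

\subsection{Conventions and assumptions}

Let $h_i$ be the tree-level mass eigenstates, $D=\mathrm{diag}(m_i^2)$ and
$d_{ij}=m_i^2-m_j^2$. We write $s$ for the squared momentum and count loops
with $\eps$. Up to factors of $i$, the renormalized inverse propagator and
vertices are
\begin{equation}
K(s)=s-D+\sum_{\ell\ge1}\eps^\ell\,\Sigma_\ell(s)=K(s)^\T,\qquad
V(s)=V_0+\sum_{\ell\ge1}\eps^\ell\,V_\ell(s).
\end{equation}
They contain all diagrams that cannot be split by cutting one $h_i$ line
carrying the external momentum. Transitions through the Goldstone boson and
the neutral gauge bosons are thus included. A superscript $[L]$ denotes
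truncation after order $\eps^L$.

The rows of $V$ label the $h_i$, and its columns label channels $c$. A
channel is either a form factor for the decay into two on-shell physical
particles, or a renormalized gauge-invariant scalar operator $\mathcal B_c$.
In the second case $K^{-1}V$ is the connected correlator
$\langle h_i\,\mathcal B_c\rangle$, normalized like
$K^{-1}=\langle h_ih_j\rangle$. Lorentz structures are removed so that $V_0$
is constant. An infrared-divergent form factor is first divided by its
universal, gauge-independent soft factor.

The poles $\mathcal M^2$ are the zeros of $\det K$. At a simple zero, the
corresponding row $z^\T$ of $\Zmix$ satisfies $Kz=0$ and
$z^\T(\mathrm dK/\mathrm ds)z=1$~\cite{DDP}. The on-shell amplitudes are
$\mathcal A_c=(z^\T V(\mathcal M^2))_c$. Equivalently,
\begin{equation}\label{eq:res}
\mathop{\mathrm{Res}}_{s=\mathcal M^2}\big(V^\T K^{-1}V\big)_{cc'}
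=\mathcal A_c\,\mathcal A_{c'} .
\end{equation}

We make two assumptions.
\begin{itemize}
\item[(A1)] The tree-level masses are away from thresholds. More precisely,
let $\U$ be the union of the open discs of some radius $r$ around the
$m_i^2$. The discs may overlap. All loop functions, continued from above the
real axis, are analytic in $\U$ and continuous on its closure.
\item[(A2)] The input parameters are defined in a gauge-independent way.
\end{itemize}
Assumption (A2) is needed for any statement on gauge independence. It holds,
for example, for physical input, or for $\overline{\mathrm{DR}}$ Lagrangian
parameters with tadpole diagrams retained~\cite{FJ}. The definition of
$\tan\beta$ requires care in this respect~\cite{FS}.

We use the divided difference $f[s,t]=(f(s)-f(t))/(s-t)$, which equals the
derivative for $s=t$. On the boundary of $\U$ one has $|s-m_i^2|\ge r$, so
the maximum principle gives
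\begin{equation}\label{eq:ddbound}
\sup_{s\in\U}\big|f[s,m_i^2]\big|\le\frac2r\,\sup_{\U}|f|
\end{equation}
whatever the splittings $d_{ij}$ are.

\subsection{Changes of gauge and of field renormalization}

We call $(K,V)$ and $(\tilde K,\tilde V)$ \emph{equivalent} if
\begin{equation}\label{eq:trafo}
\tilde K=Y^\T K\,Y,\qquad \tilde V=Y^\T V-\tilde K\,Q ,
\end{equation}
where $Y(s)=1+\Ord(\eps)$ and $Q(s)=\Ord(\eps)$ are power series with
coefficients analytic in $\U$. These transformations form a group, since
$(Y,Q)$ followed by $(Y',Q')$ equals $(YY',\,Y'^{-1}Q+Q')$. They preserve the
zeros of $\det K$. They change $V^\T K^{-1}V$ only by the analytic function
$Q^\T\tilde KQ-V^\T YQ-Q^\T Y^\T V$, so they also preserve
Eq.~\eqref{eq:res}.

A change of the field counterterms is the case of constant $Y$ and $Q=0$. The
matrix $Y$ need not be symmetric.

A change of gauge is also of this form. Under (A2), the Nielsen
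identities~\cite{Nielsen,GG} for a gauge parameter $\xi$ read
\begin{equation}\label{eq:nielsen}
\partial_\xi K^{-1}=\Lambda K^{-1}+K^{-1}\Lambda^\T,\qquad
\partial_\xi(K^{-1}V)=\Lambda\,K^{-1}V+\Lambda_V .
\end{equation}
To recall why, note that $\partial_\xi$ of the action is the BRS variation of
an operator of ghost number $-1$. Physical states and gauge-invariant
operators are BRS invariant. Hence $\partial_\xi$ inserts this operator and
replaces one external $h_i$ by its BRS variation. By ghost-number
conservation, the two insertions cannot be separated by cutting a single
Higgs line. They form the same irreducible block $\Lambda$ in both
identities, and $\Lambda_V$ collects the diagrams without a Higgs pole. Both
start at one loop.

Now solve $\partial_\xi X=\Lambda X$ with $X(\xi_0)=1$, order by order.
Integrating Eq.~\eqref{eq:nielsen} gives Eq.~\eqref{eq:trafo} with
$Y=X^{-1}$ and $Q=-X\int_{\xi_0}^{\xi}X^{-1}\Lambda_V$. This holds on any
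interval of $\xi$ on which (A1) holds.

The exact poles and residues are therefore invariant. The task is to keep
this invariance after truncation without dividing by $d_{ij}$.

\subsection{The invariant mass matrix and couplings}

We select some columns of $V$ as \emph{references} and mark them with the
superscript `ref'. They are normalized to have mass dimension two and a real
tree-level value $J=V_0^\rf$. We set $P=JJ^\T$. We call $(D,J)$
\emph{resolved} if no eigenspace of $D$ contains a plane that is orthogonal
to all columns of $J$. A non-degenerate spectrum is always resolved. A
degenerate pair is resolved as soon as one of its members couples to a
reference.

\medskip\noindent\textbf{Result 1.}
\textit{Let $(D,J)$ be resolved. There is exactly one pair of
$s$-independent power series $H=H^\T=D+\Ord(\eps)$ and $a=V_0+\Ord(\eps)$
such that $(K,V)$ is equivalent to $(s-H,\,a)$ and}
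\begin{equation}\label{eq:cond}
[D,H]=a^\rf J^\T-J\,(a^\rf)^\T .
\end{equation}
\textit{The coefficients $H_\ell$ and $a_\ell$ involve diagrams with at most
$\ell$ loops. Each of them is unchanged under Eq.~\eqref{eq:trafo}, and hence
independent of the gauge and of the field renormalization.}

\medskip\noindent
Equation~\eqref{eq:cond} selects a basis that stays close to the tree-level
one. It states that $\tr(H-D)^2+2\tr[(a^\rf-J)^\T(a^\rf-J)]$ is stationary
under $H\to O^\T HO$, $a\to O^\T a$ with orthogonal $O$.

\paragraph{A linear map.}
On antisymmetric matrices $\Omega$ define
\begin{equation}\label{eq:L}
\mathcal L(\Omega)=[D,[D,\Omega]]+\Omega P+P\,\Omega .
\end{equation}
For real $\Omega$,
\begin{equation}
\tr\big[\Omega^\T\mathcal L(\Omega)\big]
=\sum_{i,j}d_{ij}^2\,\Omega_{ij}^2+2\sum_{i,c}(\Omega J)_{ic}^2 .
\end{equation}
If $\mathcal L(\Omega)=0$, then $\Omega$ is block-diagonal on the eigenspaces
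of $D$, and $\Omega J=0$. A non-zero block would have a range of dimension at
least two, orthogonal to the columns of $J$. For a resolved pair this is
impossible. Thus $\mathcal L$ is invertible, and it remains so on complex
antisymmetric matrices.

\paragraph{Existence.}
We solve $Y^\T KY=s-H$ and $Y^\T V-(s-H)Q=a$ order by order. At order
$\eps^\ell$ these equations read
\begin{subequations}
\begin{align}
(s-D)\,Y_\ell+Y_\ell^\T(s-D)+R_\ell&=-H_\ell ,\label{eq:ordK}\\
Y_\ell^\T V_0+W_\ell-(s-D)\,Q_\ell&=a_\ell .\label{eq:ordV}
\end{align}
\end{subequations}
The symmetric matrix $R_\ell(s)$ is the coefficient of $\eps^\ell$ in
$(Y^{[\ell-1]})^\T K\,Y^{[\ell-1]}$, and
$W_\ell=V_\ell+\sum_{p=1}^{\ell-1}(Y_p^\T V_{\ell-p}+H_pQ_{\ell-p})$. Both
are known from the lower orders. At one and two loops,
\begin{equation}\label{eq:low}
\begin{aligned}
R_1&=\Sigma_1, &
R_2&=\Sigma_2+Y_1^\T\Sigma_1+\Sigma_1Y_1+Y_1^\T(s-D)Y_1,\\
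W_1&=V_1, & W_2&=V_2+Y_1^\T V_1+H_1Q_1 .
\end{aligned}
\end{equation}
Define
\begin{subequations}\label{eq:bar}
\begin{align}
(\bar H_\ell)_{ij}&=-\tfrac12\big[(R_\ell)_{ij}(m_i^2)+(R_\ell)_{ij}(m_j^2)\big],\\
(\bar a_\ell)_{ic}&=(W_\ell)_{ic}(m_i^2)
-\tfrac12\sum_j(R_\ell)_{ij}[m_i^2,m_j^2]\,(V_0)_{jc}.
\end{align}
\end{subequations}
For any constant antisymmetric $\Omega_\ell$, a solution is
\begin{subequations}\label{eq:sol}
\begin{align}
(Y_\ell)_{ij}&=-\tfrac12(R_\ell)_{ij}[s,m_i^2]+(\Omega_\ell)_{ij}, &
H_\ell&=\bar H_\ell+[D,\Omega_\ell],\label{eq:solK}\\
(Q_\ell)_{ic}&=(Y_\ell^\T V_0+W_\ell)_{ic}[s,m_i^2], &
a_\ell&=\bar a_\ell-\Omega_\ell V_0 .\label{eq:solV}
\end{align}
\end{subequations}
Indeed, Eq.~\eqref{eq:ordK} follows from
$(s-m_i^2)f[s,m_i^2]=f(s)-f(m_i^2)$. By the same identity, row $i$ of the
left-hand side of Eq.~\eqref{eq:ordV} equals row $i$ of
$Y_\ell^\T V_0+W_\ell$ at $s=m_i^2$, which is the stated $a_\ell$. Finally,
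Eq.~\eqref{eq:cond} at order $\eps^\ell$ becomes
\begin{equation}\label{eq:Omega}
\mathcal L(\Omega_\ell)
=\bar a_\ell^\rf J^\T-J\,(\bar a_\ell^\rf)^\T-[D,\bar H_\ell].
\end{equation}
The right-hand side is antisymmetric, so this fixes $\Omega_\ell$. For $n=5$
it is a linear system in ten unknowns, with the same matrix at every order.
Note that $H$ depends on $V$ only through the reference columns.

\paragraph{Uniqueness.}
We need a division property. Let $Z=s-H'$ with constant $H'=D+\Ord(\eps)$.
Every series $f(s)$ with analytic coefficients can be written in exactly one
way as $f=f_c+qZ$, with $f_c$ constant and $q$ analytic. For $H'=D$, setting
$s=m_j^2$ in column $j$ forces $(f_c)_{ij}=f_{ij}(m_j^2)$ and
$q_{ij}=f_{ij}[s,m_j^2]$. The general case follows by induction on the order.
By transposition, the same holds for $f=f_c+Zq$.

Suppose that $(s-H,a)$ and $(s-H',a')$ both have the properties in Result~1.
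Then they are related by some $(Y,Q)$. Write $Y=O+qZ$ with constant
$O=1+\Ord(\eps)$. The relation $(s-H)Y=(Y^\T)^{-1}Z$ gives
\begin{equation}
OH'-HO=\big[(Y^\T)^{-1}-O-(s-H)q\big]Z .
\end{equation}
By the division property both sides vanish. Hence $(s-H)O=OZ$ and, by
transposition, $O^\T(s-H)=ZO^\T$. Cancelling the right factor $Z$ in
$Y^\T(s-H)Y=Z$, and using $a'=Y^\T a-ZQ$, we find
\begin{equation}
1=O^\T O+Z\big[O^\T q+q^\T O+q^\T(s-H)q\big],\qquad
a'=O^\T a+Z\,(q^\T a-Q).
\end{equation}
The division property now gives $O^\T O=1$ and $a'=O^\T a$, and therefore
$H'=O^\T HO$.

Assume that $O\ne1$, and let $O_\ell$ be the first non-zero coefficient of
$O-1$. It is antisymmetric, and $H'_\ell-H_\ell=[D,O_\ell]$,
$a'_\ell-a_\ell=-O_\ell V_0$. Subtracting the two conditions~\eqref{eq:cond}
yields $\mathcal L(O_\ell)=0$, a contradiction. So $(H',a')=(H,a)$.
Equivalent pairs $(K,V)$ therefore lead to the same $(H,a)$, which completes
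the proof of Result~1.

\paragraph{Soft branch points.}
Beyond one loop, the emission of massless neutral particles, as in an
$h_i\nu\bar\nu$ cut, can place a soft branch point at $m_i^2$. The recursion
up to order $L$ uses at most $L-\ell+1$ derivatives of $\Sigma_\ell$ and
$L-\ell$ derivatives of $V_\ell$ along the real axis, and it is continuous in
the corresponding norms. By polynomial approximation, the invariance of
$H^{[L]}$ and $a^{[L]}$ persists if $\Sigma_\ell$ and the $Y_\ell$ of
Eq.~\eqref{eq:trafo} have $L-\ell+1$ continuous derivatives, and $V_\ell$ and
$Q_\ell$ have $L-\ell$. The error bound below uses (A1) in full.

\subsection{Poles and on-shell amplitudes}

The $L$-loop prediction is obtained by diagonalizing one constant matrix,
without further expansion:
\begin{equation}\label{eq:pred}
H^{[L]}e_\alpha=\mu_\alpha e_\alpha,\qquad e_\alpha^\T e_\alpha=1,\qquad
\mathcal A^{[L]}_{\alpha c}=\big(e_\alpha^\T a^{[L]}\big)_c .
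\end{equation}
By Result~1 these quantities are exactly invariant. We now bound their error.
Masses are measured in a fixed unit, and $\|\cdot\|$ is the spectral norm.

\medskip\noindent\textbf{Result 2.}
{\itshape Fix $L$, $r$, a bound $B$ and a compact set of resolved pairs
$(D,J)$, which may include exact degeneracies. Let the full $K$ and $V$
satisfy (A1). Suppose that on $\U$ the coefficients $\Sigma_\ell$ and
$V_\ell$ with $\ell\le L$ are bounded by $B$, and that $K-K^{[L]}$ and
$V-V^{[L]}$ are bounded by $B\eps^{L+1}$. Then there are constants $C$ and
$\eps_0>0$, depending only on the fixed data and the matrix sizes, such that
the following holds for $0<\eps\le\eps_0$ and $\eta=C\eps^{L+1}$.
\begin{itemize}
\item[(i)] A transformation~\eqref{eq:trafo} with invertible $Y$ gives
\begin{equation}\label{eq:back}
\tilde K=s-H^{[L]}+\rho_K(s),\qquad \tilde V=a^{[L]}+\rho_V(s),\qquad
\|\rho_K\|,\|\rho_V\|\le\eta\ \text{ on }\U .
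\end{equation}
\item[(ii)] Let $H^{[L]}$ be diagonalized by $S$, and set
$\nu=\|S\|\,\|S^{-1}\|$. Then $\det K$ has $n$ zeros in $\U$. They can be
labeled such that $|\mathcal M_\alpha^2-\mu_\alpha|\le2n\nu\eta$.
\item[(iii)] If moreover $\mu_\alpha$ is at least a distance $g$ from the
other eigenvalues, with $4\nu\eta\le g\le r$, then a single simple pole lies
within $\nu\eta$ of it, and
\begin{equation}\label{eq:amperr}
\big|\mathcal A_{\alpha c}\mathcal A_{\alpha c'}
-\mathcal A^{[L]}_{\alpha c}\mathcal A^{[L]}_{\alpha c'}\big|
\le\frac{4\nu^2\|a^{[L]}\|^2}{g}\,\eta+2\nu\big(2\|a^{[L]}\|+\eta\big)\eta .
\end{equation}
\end{itemize}}

For (i), note that Eqs.~\eqref{eq:bar}--\eqref{eq:Omega} use only sums,
products, evaluations, divided differences and $\mathcal L^{-1}$. The divided
differences obey Eq.~\eqref{eq:ddbound}, and $\mathcal L^{-1}$ is bounded on
the compact set. By induction, $Y_\ell$, $Q_\ell$, $H_\ell$ and $a_\ell$ are
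uniformly bounded for $\ell\le L$. In particular, $Y^{[L]}$ is invertible for
small $\eps$. Apply $(Y^{[L]},Q^{[L]})$ to the full $K$ and $V$. Through
order $\eps^L$ the result is $(s-H^{[L]},a^{[L]})$. The rest is a finite sum
of bounded terms, each carrying at least a factor $\eps^{L+1}$.

For (ii), choose $\eps_0$ such that $\|H^{[L]}-D\|+\eta<r/2$. Consider
$K_t=s-H^{[L]}+t\rho_K$ with $0\le t\le1$. On the boundary of $\U$ we have
$\|(s-D)^{-1}\|\le1/r$, so $K_t$ is invertible there. By the argument
principle, $\det K_t$ has $n$ zeros in $\U$, and they move continuously with
$t$. Since
\begin{equation}\label{eq:BF}
\big\|(s-H^{[L]})^{-1}\big\|\le\frac{\nu}{\min_\alpha|s-\mu_\alpha|},
\end{equation}
they stay in the union of the closed discs of radius $\nu\eta$ around the
$\mu_\alpha$. This is the argument of Bauer and Fike~\cite{BF}. Each
connected component of this union has diameter at most $2n\nu\eta$.

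For (iii), consider the circle $|s-\mu_\alpha|=g/2$. It lies in $\U$ together
with its interior. It meets none of the discs just described and encloses
only the one around $\mu_\alpha$, so it encloses exactly one zero. On this
circle, Eq.~\eqref{eq:BF} and the Neumann series give
\begin{equation}
\big\|(s-H^{[L]})^{-1}\big\|\le\frac{2\nu}{g},\qquad
\|\tilde K^{-1}\|\le\frac{4\nu}{g},\qquad
\big\|\tilde K^{-1}-(s-H^{[L]})^{-1}\big\|\le\frac{8\nu^2\eta}{g^2}.
\end{equation}
Integrating
$\tilde V^\T\tilde K^{-1}\tilde V-(a^{[L]})^\T(s-H^{[L]})^{-1}a^{[L]}$ around
the circle and using Eq.~\eqref{eq:res} proves Eq.~\eqref{eq:amperr}.

Without absorptive parts, $H^{[L]}$ is real and one can take $\nu=1$.
Statement (i) also covers the points at which the mass matrix cannot be
diagonalized~\cite{Pilaftsis}. No $L$-loop method can improve the power
$\eps^{L+1}$ or avoid the factor $1/g$. Indeed, an unknown mass term
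$\delta H$ of order $\eps^{L+1}$ shifts $\mu_\alpha$ by
$e_\alpha^\T\delta He_\alpha$ at first order, and it admixes $e_\beta$ to
$e_\alpha$ with the coefficient
$e_\beta^\T\delta He_\alpha/(\mu_\alpha-\mu_\beta)$.

Different choices of references give different truncations. Each obeys
Result~2, so they differ only beyond the computed order.

\subsection{The need for reference vertices}

By an \emph{$L$-loop rule} we mean any map that assigns $n$ squared masses to
$\eps$ and to arbitrary coefficients of $K$ and $V^\rf$ through order $L$.
Its error is the largest deviation from the true poles, for the best pairing.
A rule that uses only self-energies is the special case $V^\rf=0$, in which
every degeneracy is unresolved.

\medskip\noindent\textbf{Result 3.}
\textit{Suppose that $(D,J)$ is not resolved, and let $L\ge1$. Consider an
$L$-loop rule that is invariant under constant real field renormalizations.
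For every small $\eps$ there are real, momentum-independent data, with loop
coefficients bounded by $2$ and tree-level mass matrix within $\eps$ of $D$,
for which the error of the rule is at least $\eps^L/(2\sqrt2)$. For $L\ge2$,
the same holds if the rule is invariant only under symmetric field
renormalizations.}

\medskip
To prove this, choose the basis such that $h_1$ and $h_2$ span an unresolved
plane, with squared mass $m^2$. The first two rows of $J$ then vanish. Let
$\sigma_1$ and $\sigma_3$ be the Pauli matrices on this plane, extended by
zero. For $\delta>0$ compare
\begin{equation}
K_{\rm I}=s-D-\delta\,\sigma_3-\eps\,\sigma_1,\qquad
K_{\rm II}=K_{\rm I}-\eps^L\sigma_1,\qquad
V^\rf_{\rm I}=V^\rf_{\rm II}=J .
\end{equation}
Here $D+\delta\sigma_3$ is the tree-level mass matrix. The antisymmetric
matrix $\Omega=[\sigma_3,\sigma_1]/(4\delta)$ satisfies
$[D+\delta\sigma_3,\Omega]=\sigma_1$ and $\Omega J=0$. Hence any constant
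$Y=1+\eps^L\Omega+\Ord(\eps^{L+1})$ turns the data I into data that agree
with II through order $L$. For $L\ge2$ one such $Y$ is
\begin{equation}\label{eq:comm}
Y=e^{X_1}e^{X_2}e^{-X_1}e^{-X_2},\qquad
X_1=\eps\,\sigma_3,\quad X_2=\frac{\eps^{L-1}}{4\delta}\,\sigma_1 ,
\end{equation}
which is a sequence of four symmetric field renormalizations. In either case,
the rule returns the same masses for I and II, for all $\delta$ and $\eps$.

Now take the numerical value $\delta=\eps$. The true poles in the plane are
$m^2\pm\sqrt2\,\eps$ for I, and $m^2\pm[\eps^2+(\eps+\eps^L)^2]^{1/2}$ for
II. The other poles are common to both and do not depend on $\eps$. For small
$\eps$, the upper pole of II in this plane is at least $\eps^L/\sqrt2$ away
from every pole of I. By the triangle inequality, the rule errs by at least
half of this in one of the two cases. This proves Result~3.

For bounded real data near a resolved pair, Result~2 gives an error
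$\Ord(\eps^{L+1})$. An invariant rule with full uniform accuracy therefore
exists near $(D,J)$ if and only if $(D,J)$ is resolved.

\section{\label{sec:appl}Application to the NMSSM}

We now choose the references in the $Z_3$-symmetric NMSSM, evaluate them at
one loop, and compare the outcome with earlier prescriptions. The model
parameters are those of Ref.~\cite{DDP}, with $v\simeq174$\,GeV and non-zero
vacuum expectation values for both doublets and the singlet.

\subsection{Choice of the references}

After removing the vacuum phases, we rotate the doublets by the tree-level
angle $\beta$ into
\begin{equation}
\Phi=\begin{pmatrix}G^+\\ v+\frac{\phi+iG}{\sqrt2}\end{pmatrix},\qquad
\Phi'=\begin{pmatrix}H^+\\ \frac{\phi'+iA}{\sqrt2}\end{pmatrix},\qquad
\phi=\sum_iu_ih_i,\quad \phi'+iA=\sum_iw_ih_i .
\end{equation}
The vectors $u$, $\re w$ and $\im w$ are orthonormal. Consider the
gauge-invariant operators
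\begin{equation}\label{eq:ops}
\mathcal B_1=\frac{\Phi^\dagger\Phi}{\sqrt2\,v},\qquad
\mathcal B_2+i\mathcal B_3=\frac{\sqrt2\,\Phi^\dagger\Phi'}{v}.
\end{equation}
They are built from the bare fields and renormalized minimally as composite
operators. Their definition thus involves an operator renormalization scale,
but neither the gauge nor the field counterterms. We take $M_0^2\mathcal B_c$
as references, with a fixed mass $M_0$ such as $M_Z$. Then
$J=M_0^2\,(u,\re w,\im w)$, and $P/M_0^4$ projects onto the three doublet
directions. These references require only two-point integrals at every order.

One may instead use purely on-shell references, which need no operator
renormalization. The scalar and pseudoscalar couplings to a charged lepton,
together with the scalar coupling to an up-type quark, span the same three
directions.

\medskip\noindent\textbf{Result 4.}
\textit{For $\lambda\kappa\ne0$ and $\tan\beta\ne1$, references that span the
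three doublet directions resolve the neutral Higgs spectrum, for all values
of the other parameters and phases. With one singlet component as a fourth
reference, the spectrum is always resolved.}

\medskip
The only plane orthogonal to the doublet directions is the singlet plane. If
it lay in an eigenspace of the mass matrix, all singlet--doublet entries of
this matrix would vanish. Use polar coordinates $|H_1^0|=v\cos\beta$,
$|H_2^0|=v\sin\beta$ and $S=v_se^{i\theta_s}$, and let $\theta$ be the sum of
the doublet phases. The terms of the potential that involve both sectors are
\begin{equation}
\mathcal V=|\lambda|^2v^2v_s^2-|\lambda|\,v^2v_s\sin2\beta\,\re(x_1+x_2),
\end{equation}
with $x_1=|A_\lambda|e^{i(\theta+\theta_s+\phi_\lambda+\phi_{A_\lambda})}$
and $x_2=|\kappa|v_se^{i(\theta-2\theta_s+\phi_\lambda-\phi_\kappa)}$. At a
stationary point the Hessian transforms as a tensor. Vanishing
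singlet--doublet entries would therefore force all of
\begin{equation}
\begin{aligned}
\partial_\beta\partial_{v_s}\mathcal V&=-2|\lambda|v^2\cos2\beta\,\re(x_1+2x_2),&
\partial_\theta\partial_{v_s}\mathcal V&=|\lambda|v^2\sin2\beta\,\im(x_1+2x_2),\\
\partial_\beta\partial_{\theta_s}\mathcal V&=2|\lambda|v^2v_s\cos2\beta\,\im(x_1-2x_2),&
\partial_\theta\partial_{\theta_s}\mathcal V&=|\lambda|v^2v_s\sin2\beta\,\re(x_1-2x_2)
\end{aligned}
\end{equation}
to vanish. For $\lambda\cos2\beta\ne0$ this means $x_1=x_2=0$, which
contradicts $\kappa v_s\neq0$. With a fourth, singlet reference, the
orthogonal complement of the columns of $J$ is one-dimensional and contains
no plane.

\subsection{One-loop order and cancellation of the gauge parameter}

Let $\varphi_a$ be the ten real Higgs and Goldstone mass eigenstates, with
their $R_\xi$-gauge masses. Write the cubic potential as
$\frac16g_{abd}\varphi_a\varphi_b\varphi_d$ and the quadratic part of
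$\mathcal B_c$ as $\frac12b^c_{ab}\varphi_a\varphi_b$. We retain the tadpole
diagrams, which give one-loop expectation values $\langle\varphi_a\rangle$.
Omitting the factor $M_0^2$, the one-loop reference vertices are
\begin{equation}\label{eq:V1}
(V_1^\rf)_{ic}=\sum_ab^c_{ia}\langle\varphi_a\rangle
-\frac1{32\pi^2}\sum_{a,b}g_{iab}\,b^c_{ab}\,B_0(s,m_a^2,m_b^2)
+\text{counterterms}.
\end{equation}
Here $A_0$ and $B_0$ denote the standard scalar integrals. Together with the
known self-energies~\cite{DDP}, Eq.~\eqref{eq:V1} is all that is needed for
$H^{[1]}$.

As a check of Result~1, we follow the dependence on the $W$ gauge parameter.
Abbreviate $N=1/(32\pi^2v^2)$, $w_{ij}=\re(w_iw_j^*)$ and
\begin{equation}
A_G=A_0(\xi M_W^2),\quad B_G=B_0(s,\xi M_W^2,\xi M_W^2),\quad
B_H=B_0(s,\MH^2,\xi M_W^2).
\end{equation}
Gauge invariance fixes the Goldstone couplings in the potential to be
\begin{equation}\label{eq:gold}
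\frac{1}{\sqrt2\,v}\sum_ih_i\Big[m_i^2u_i\,G^+G^-
+\big((m_i^2-\MH^2)\,w_i\,G^+H^-+\text{h.c.}\big)\Big].
\end{equation}
For gauge-independent input, the $\xi$-dependent part of the self-energy is
known from Eq.~(37) of Ref.~\cite{EY} and Eq.~(3) of Ref.~\cite{DP20}. In our
sign convention, in which the $G^+G^-$ loop gives $+Nm_i^2m_j^2u_iu_jB_G$, it
reads
\begin{equation}
\begin{split}
(\Sigma_1^\xi)_{ij}=-N\Big\{&u_iu_j\,(s^2-m_i^2m_j^2)\,B_G
-(u_iu_j+w_{ij})(2s-m_i^2-m_j^2)\,A_G\\
&+2w_{ij}\big[s^2-m_i^2m_j^2-\MH^2(2s-m_i^2-m_j^2)\big]B_H\Big\}.
\end{split}
\end{equation}
This equals $(s-m_i^2)\,y_{ij}+(s-m_j^2)\,y_{ji}$ with
\begin{equation}
y_{ij}=-N\Big\{\tfrac12u_iu_j(s+m_j^2)B_G+w_{ij}(s+m_j^2-2\MH^2)B_H
-(u_iu_j+w_{ij})A_G\Big\}.
\end{equation}

We obtain the vertices independently from Eqs.~\eqref{eq:V1}
and~\eqref{eq:gold}. The $\xi$-dependent parts of the $W$ and ghost tadpoles
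cancel each other. The $G^\pm$ tadpole shifts the vacuum along $u$, such that
$v\to v(1+NA_G)$. Adding the two bubble diagrams gives
\begin{equation}
(V_1^\xi)_{i1}=-Nu_i\big[m_i^2B_G-A_G\big],\qquad
(V_1^\xi)_{i2}+i(V_1^\xi)_{i3}=-Nw_i\big[2(m_i^2-\MH^2)B_H-A_G\big].
\end{equation}
At $s=m_i^2$ these expressions coincide with $\sum_jy_{ji}u_j$ and
$\sum_jy_{ji}w_j$, as Eq.~\eqref{eq:trafo} requires.

Now set $\omega_{ij}=\frac12[y_{ij}(m_j^2)-y_{ji}(m_i^2)]$, which is
antisymmetric. Using
$(\Sigma_1^\xi)_{ij}[m_i^2,m_j^2]=y_{ij}(m_j^2)+y_{ji}(m_i^2)$ in
Eq.~\eqref{eq:bar}, we find
\begin{equation}
\bar H_1^\xi=[D,\omega],\qquad (\bar a_1^{\rf})^\xi=-\omega J .
\end{equation}
The $\xi$-dependent part of the right-hand side of Eq.~\eqref{eq:Omega} is
then $-\mathcal L(\omega)$, so that $\Omega_1^\xi=-\omega$. By
Eq.~\eqref{eq:sol}, $\xi$ cancels in every entry of $H_1$ and $a_1^\rf$, for
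arbitrary masses and phases.

\subsection{Comparison with existing prescriptions}

\paragraph{Strict expansion.}
For a non-degenerate spectrum, $\mathcal L$ stays invertible as $M_0\to0$. In
this limit Eq.~\eqref{eq:cond} makes $H$ diagonal. Its entries and the rows
of $a$ are then the loop expansions of the poles and on-shell amplitudes, so
the strict expansion of Refs.~\cite{Bahl,DP20,DP21} is recovered. For small
non-zero $M_0$, Eq.~\eqref{eq:cond} gives $H_{ij}=\Ord(\eps M_0^4/d_{ij})$.
The mixing of well-separated states is thus suppressed without sorting the
states into groups.

\paragraph{Near-degenerate states at one loop.}
For two states, let $J_i$ and $\bar a_i$ be the rows of $J$ and
$\bar a_1^\rf$, and set $d=d_{12}$ and $p=\tr P$. Then
$\mathcal L(\Omega)=(d^2+p)\,\Omega$, and
\begin{equation}\label{eq:two}
(H_1)_{ii}=-(\Sigma_1)_{ii}(m_i^2),\qquad
(H_1)_{12}=\frac{p\,(\bar H_1)_{12}
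+d\,(\bar a_1\!\cdot\!J_2-J_1\!\cdot\!\bar a_2)}{d^2+p}.
\end{equation}
At $d=0$ this agrees with the matrix built from
$\Sigma_{ij}((m_i^2+m_j^2)/2)$, which defines $\mathbf U^m$ in
Ref.~\cite{DDP} and the near-degenerate masses in Ref.~\cite{DP21}.

The difference for $d\neq0$ is visible in a free theory with a finite field
counterterm $(Y_1)_{12}=-(Y_1)_{21}=\zeta$. There
$(\Sigma_1)_{12}=-d\,\zeta$. Both the midpoint matrix and the one-loop pole
search give the spurious splitting $|d|\sqrt{1+4\eps^2\zeta^2}$. In
Eq.~\eqref{eq:two} we have $(\bar H_1)_{12}=d\,\zeta$,
$\bar a_1=-\zeta J_2$ and $\bar a_2=\zeta J_1$. Hence $H_1=0$, and the masses
are exact.

\paragraph{Near-degenerate states at two loops.}
Equations~\eqref{eq:low}--\eqref{eq:Omega} give $H^{[2]}$ with no analogue of
the remainder in Eq.~(17) of Ref.~\cite{DP21}. Result~3 shows that such a
remainder cannot be avoided by any general rule that uses only renormalized
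self-energies and keeps uniform two-loop accuracy. The reason is
Eq.~\eqref{eq:comm}: two symmetric one-loop field renormalizations generate
an antisymmetric one at two loops. This also explains why invariance under
symmetric counterterms could be achieved at one loop but not at two.

\subsection{The $h\to\tau^+\tau^-$ decays}

Let $c=S,P$ label the form factors of $\bar\tau\tau$ and
$\bar\tau i\gamma_5\tau$. At one loop, Eq.~\eqref{eq:pred} becomes
\begin{equation}\label{eq:tau}
\mathcal A^{[1]}_{\alpha c}=\sum_i(e_\alpha)_i\bigg\{(V_0)_{ic}
+\eps\,(V_1)_{ic}(m_i^2)
-\eps\sum_j\Big[\tfrac12(\Sigma_1)_{ij}[m_i^2,m_j^2]+(\Omega_1)_{ij}\Big]
(V_0)_{jc}\bigg\}.
\end{equation}
Apart from the QED factor, which is treated separately as in
Ref.~\cite{DDP}, the width is
\begin{equation}
\Gamma(h_\alpha\to\tau^+\tau^-)=\frac{M_\alpha\beta_\tau}{8\pi}
\Big(\beta_\tau^2\,|\mathcal A^{[1]}_{\alpha S}|^2
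+|\mathcal A^{[1]}_{\alpha P}|^2\Big),
\end{equation}
with $M_\alpha^2=\re\mu_\alpha$ and $\beta_\tau^2=1-4m_\tau^2/M_\alpha^2$.

The eigenvector $e_\alpha$ resums the mixing of nearby states, as $\Zmix$
does. However, $e_\alpha$, the curly bracket and $M_\alpha$ are now
separately invariant. The loop-corrected mass can therefore be used in the
phase space without reintroducing a gauge dependence. All loop functions are
evaluated at real tree-level masses, and no iteration is needed.

Equation~\eqref{eq:amperr} with $c=c'$ bounds the error of
$|\mathcal A^{[1]}_{\alpha c}|^2$ by $\Ord(\nu^2\eps^2/g)$, where $g$ is the
gap between the loop-corrected poles. By contrast, $\mathbf U^0$ and
$\mathbf U^m$ omit the normalization term
$\frac12(\Sigma_1)_{ii}[m_i^2,m_i^2]$ of Eq.~\eqref{eq:tau}. They err at
$\Ord(\eps)$ even for an isolated state.

\section{\label{sec:concl}Conclusions}

We have replaced the pole search and the matrix $\Zmix$ by the
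diagonalization of one constant matrix. At every loop order, the resulting
masses and decay amplitudes are exactly independent of the gauge parameters
and of the field counterterms. The remainder is of the next loop order,
uniformly in the tree-level splittings, so one formula covers isolated and
degenerate states.

The price is a set of reference vertices, whose choice affects the prediction
beyond the computed order. This price cannot be avoided: an invariant and
uniformly accurate rule exists precisely when the references resolve the
tree-level degeneracies. In the complex NMSSM with $\lambda\kappa\ne0$, three
doublet references do so for $\tan\beta\ne1$, and four references always do.

The error bounds are asymptotic. They assume complete loop orders, and they
apply away from thresholds, with soft massless cuts neglected or regulated.
They are not numerical uncertainty estimates, and large logarithms are not
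resummed. We have given the reference vertices at one loop. A two-loop
implementation also needs their two-loop values, which we have not computed.
The numerical impact in specific scenarios remains to be studied.

\end{document}
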